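\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\yy}{\mathcal{Y}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Growth of sections on open varieties via $p$-th roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be the complement of a divisor in a normal projective variety of dimension $n$. Di Cerbo proved that if the spaces $H^0(U,\oo_U(mD))$ are finite dimensional, then their dimensions are $O(m^n)$. We give a short proof, valid in every characteristic, which rests on the Leibniz rule and reduction modulo $p$. It also shows that the poles along the boundary have order at most linear in $m$, whether or not $D$ is big.
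\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Zariski's approach \cite{Zar} to the fourteenth problem of Hilbert leads to the rings $\bigoplus_m H^0(U,\oo_U(mD))$, where $D$ is a divisor on a quasi-projective variety $U$. Such a ring need not be finitely generated, even if its graded pieces have finite dimension. Koll\'ar asked whether these dimensions must at least grow polynomially, and Di Cerbo \cite[Theorem 1.1]{DiC} showed that they do. In this note we give a simpler proof of his result.

\begin{theorem}\label{main}
Let $U=X\setminus E$, where $X$ is an $n$-dimensional normal projective variety over an algebraically closed field and $E$ is a reduced divisor. Suppose that $D$ is a divisor on $X$, not necessarily Cartier, with $h^0(U,\oo_U(mD))<\infty$ for all $m\geq 1$. Then, for some $C>0$ and all $m\geq 1$,
\[
h^0(U,\oo_U(mD))\leq Cm^n.
\]
\end{theorem}

We deduce it from a bound on the poles along $E$, which is obtained in \cite{DiC} when $D$ is big.

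\begin{theorem}\label{poles}
Under the same hypotheses, there is an integer $a\geq 0$ such that
\[
H^0(U,\oo_U(mD))=H^0(X,\oo_X(m(D+aE)))\quad\text{for all } m\geq 1.
\]
\end{theorem}

The idea is the following. In characteristic $p$, expand a rational function as $g=\sum g_\alpha^p x^\alpha$ with respect to fixed coordinates $x_1,\dots,x_n$. Up to a fixed divisor $A$, passing from $g$ to the $g_\alpha$ divides the order of every pole by $p$. After repeating this, a section of a high multiple of a divisor $L$ is expressed through sections of $L+A$. So a single finite dimensional space controls the poles in all degrees. Since $A$ does not depend on $p$, the conclusion passes to characteristic zero.

The only earlier proof known to us is the one in \cite{DiC}. It uses restricted volumes, positive intersection products, the results of Fulger, Koll\'ar and Lehmann \cite{FKL}, the theorem on divisors of numerical dimension zero from \cite{Nak} and \cite{CHMS}, and the Iitaka fibration of \cite{CJ}. We need none of these, and we use no resolutions, alterations or Kodaira-type vanishing theorems. Beyond basic facts on divisors and function fields, we quote only flattening and the standard results on spreading out.

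Several ideas come from earlier work. We keep Di Cerbo's plan of passing to the base of the fibration defined by the sections and bounding the poles there. Our version of the first step, Lemma \ref{base}, is close to Nagata's realization of the rings in Zariski's problem on quasi-affine varieties \cite{Nag}. That one fixed twist controls all multiples of a divisor is familiar from uniform global generation, for multiplier ideals \cite[Corollary 11.2.13]{Laz} and for test ideals \cite{Sch}, \cite[Theorem A]{Mus}. Proposition \ref{uniform} is a weak form of this principle, which can be proved by hand on any normal projective variety. Finally, the operator in Lemma \ref{cartier} is the Cartier operator \cite{Car} written in coordinates, and the fact that $p$-th roots contract degrees is exploited in \cite{And} and \cite{BMS}.

In the last section we comment on the optimal exponent and on the case of big divisors.

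\section{Preliminaries}

We work over an algebraically closed field $k$. Varieties are integral, and a divisor is a Weil divisor. For a divisor $G$ on a normal variety $W$, we write $G_P$ for its coefficient along a prime divisor $P$, and
\[
H^0(W,G)=\{f\in k(W)^*:\dv f+G\geq 0 \text{ on } W\}\cup\{0\}.
\]
All inclusions between such spaces are taken inside a function field. Restrictions of divisors to open subsets are not indicated.

On a normal projective variety $Y$, every divisor is bounded above by an effective very ample Cartier divisor, namely a suitable hypersurface section. This has two consequences. First, every finite dimensional subspace of $k(Y)$ lies in $H^0(Y,M)$ for some effective Cartier divisor $M$. Second, comparison with a Hilbert polynomial gives, for every divisor $G$,
\begin{equation}\label{hilbert}
h^0(Y,mG)=O(m^{\dim Y}).
\end{equation}

\subsection*{Families}
The first fact we need is a usual consequence of flattening.

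\begin{lemma}\label{flat}
Let $X$ be a projective variety and let $k\subseteq F\subseteq k(X)$ be a subfield. There are normal projective varieties $X'$ and $Y$, a birational morphism $X'\to X$, and a surjective morphism $X'\to Y$ identifying $k(Y)$ with $F$, such that every prime divisor of $X'$ maps onto $Y$ or onto a prime divisor of $Y$.
\end{lemma}

\begin{proof}
The field $F$ is finitely generated, so it has a projective model $Y_0$. Let $X_0$ be the closure of the graph of $X\dashrightarrow Y_0$. By \cite[I, Th\'eor\`eme 5.2.2]{RG}, the strict transform of $X_0$ is flat over a suitable blow-up of $Y_0$. Normalize source and target to get $X'\to Y$. The fibres still have dimension $\dim X-\dim Y$, so the image of a prime divisor has dimension at least $\dim Y-1$.
\end{proof}

The second collects generic flatness, generic normality and generic base change. See \cite[6.9.1 and 12.2.4]{EGA} and \cite[\S 5]{Mum}.

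\begin{theorem}\label{generic}
Let $T$ be a domain of finite type over $\mathbb Z$. Let $\yy$ be a projective $T$-scheme whose geometric generic fibre is a normal variety of dimension $d$, and let $\mathcal F$ be a coherent sheaf on $\yy$. After inverting a nonzero element of $T$, the following hold:
\begin{itemize}
\item[i)] $\yy$ and $\mathcal F$ are flat over $T$, and all geometric fibres of $\yy$ are normal varieties of dimension $d$;
\item[ii)] $H^0(\yy,\mathcal F)$ is a free $T$-module whose formation commutes with arbitrary base change.
\end{itemize}
\end{theorem}

\subsection*{Coordinates}
Let $Y$ be a normal projective variety of dimension $d$, with function field $K$.

\begin{definition}
An effective Cartier divisor $H$ on $Y$ is adapted if there are functions $x_1,\dots,x_d\in H^0(Y,H)$ and $k$-derivations $\partial_1,\dots,\partial_d$ of $K$ such that
\[
\partial_ix_j=\delta_{ij}\qquad\text{and}\qquad \partial_i(\oo_Y)\subseteq\oo_Y(H).
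\]
\end{definition}

Adapted divisors exist. Take a separating transcendence basis $x_1,\dots,x_d$ and put $\partial_i=\partial/\partial x_i$. Cover $Y$ by finitely many affine charts, and choose finitely many generators $y$ for their coordinate rings. Then any $H$ will do for which $H^0(Y,H)$ contains all the $x_j$ and all the $\partial_iy$.

When $k$ has characteristic $p$, the letters $\alpha,\beta$ denote elements of $\{0,\dots,p-1\}^d$. We put $\alpha^*=(p-1-\alpha_1,\dots,p-1-\alpha_d)$ and $\Delta=\partial_1^{p-1}\cdots\partial_d^{p-1}$.

\begin{lemma}\label{cartier}
In characteristic $p>0$, every $g\in K$ can be written as $g=\sum_\alpha g_\alpha^p x^\alpha$ with $g_\alpha\in K$, and
\[
g_\alpha^p=(-1)^d\Delta(x^{\alpha^*}g).
\]
\end{lemma}

\begin{proof}
We have $\partial_i^{p-1}x_i^c=c(c-1)\cdots(c-p+2)\,x_i^{c-p+1}$. The coefficient is zero unless $c\equiv-1 \pmod p$, in which case it is $(p-1)!=-1$. Hence $\Delta(x^{\alpha^*}x^\beta)$ equals $(-1)^d$ for $\beta=\alpha$ and vanishes otherwise. As $\Delta$ is $K^p$-linear, the monomials $x^\beta$ are linearly independent over $K^p$. They form a basis because $[K:K^p]=p^d$, and the formula follows.
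\end{proof}

\section{Global sections on open varieties}

In the next two statements $Y$ is a normal projective variety of dimension $d$, $H$ is an adapted divisor on $Y$, and
\[
A:=3dH.
\]

\begin{lemma}\label{roots}
Assume that $k$ has characteristic $p>0$, and let $L$ be a Cartier divisor. If $g\in H^0(Y,pL+A)$, then $g_\alpha\in H^0(Y,L+A)$ for all $\alpha$.
\end{lemma}

\begin{proof}
Let $\ell$ and $h$ be local equations of $L$ and $H$. The derivation $h\partial_i$ preserves regular functions, and $\partial_i(\ell^p)=0$. For $u$ regular, the Leibniz rule gives
\[
\partial_i\Bigl(\frac{u}{\ell^ph^j}\Bigr)=\frac{h\,(h\partial_iu)-ju\,(h\partial_ih)}{\ell^ph^{j+2}}.
\]
Thus $\partial_i$ maps $H^0(Y,pL+jH)$ to $H^0(Y,pL+(j+2)H)$. By Lemma \ref{cartier}, we obtain $\pm g_\alpha^p$ from $g$ by at most $d(p-1)$ multiplications by coordinates, each of which adds $H$, and $d(p-1)$ derivations, each of which adds $2H$. Together they add at most $(p-1)A$. So $g_\alpha^p\in H^0(Y,p(L+A))$, which is the claim.
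\end{proof}

The following proposition is the heart of the proof. It holds in every characteristic.

\begin{proposition}\label{uniform}
Let $L$ and $M$ be effective Cartier divisors on $Y$ such that $H^0(Y,L+A)\subseteq H^0(Y,M)$. Then
\[
H^0(Y,mL)\subseteq H^0(Y,m(M+A))\quad\text{for all } m\geq 1.
\]
\end{proposition}

\begin{proof}
Suppose first that $k$ has characteristic $p>0$. We claim that, for every power $q$ of $p$,
\begin{equation}\label{induction}
H^0(Y,qL+A)\subseteq H^0(Y,qM+(q-1)A).
\end{equation}
The case $q=1$ is the hypothesis. Assume \eqref{induction} for $q$, and let $g\in H^0(Y,pqL+A)$. By Lemma \ref{roots} applied to $qL$, each $g_\alpha$ lies in the left side of \eqref{induction}, hence in the right side. Since $x^\alpha\in H^0(Y,(p-1)A)$, we get
\[
g=\sum g_\alpha^px^\alpha\in H^0(Y,pqM+(pq-1)A),
\]
and the claim follows by induction.

Now let $0\neq f\in H^0(Y,mL)$. For $q\geq m$ put $r=\lfloor q/m\rfloor$. Then $f^r\in H^0(Y,qL+A)$, so \eqref{induction} yields
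\[
\dv f+\frac qr\,(M+A)\geq 0.
\]
Letting $q\to\infty$, we obtain $\dv f+m(M+A)\geq0$.

Suppose next that $k$ has characteristic zero, and fix $m$. Consider the variety $Y$, the divisors $H,L,M$, the sections $x_j$ of $\oo_Y(H)$, and the $\oo_Y$-linear maps $\Omega^1_Y\to\oo_Y(H)$ given by the $\partial_i$. These data, and the identities $\partial_ix_j=\delta_{ij}$ on $Y\setminus H$, are defined over a finitely generated subring $T\subseteq k$ \cite[\S 8]{EGA}. Let $\yy$ be the resulting projective $T$-scheme. After inverting an element of $T$, every geometric fibre $Y_t$ is a normal variety of dimension $d$, and the three divisors restrict to effective Cartier divisors on it. By construction $H_t$ is adapted.

Let $(G,G')$ be one of the two pairs $(L+A,M)$ and $(mL,m(M+A))$. The inclusion $H^0(Y,G)\subseteq H^0(Y,G')$ holds if and only if the natural map
\[
H^0\bigl(Y,\oo_Y(G)\bigr)\longrightarrow H^0\bigl(Y,\oo_Y(G+G')/\oo_Y(G')\bigr)
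\]
is zero, and likewise on each $Y_t$. By Theorem \ref{generic} ii), after a further localization all these maps are obtained by base change from one matrix with entries in $T$. Invert its nonzero entries. Then, for both pairs and every $t$, the inclusion holds on $Y$ if and only if it holds on $Y_t$.

Choose $t$ over a maximal ideal of $T$. The residue field of this ideal is finite, so $Y_t$ has positive characteristic. The first inclusion holds on $Y$, hence on $Y_t$. By the case already treated the second holds on $Y_t$, hence on $Y$.
\end{proof}

Since $A$ is independent of $L$, we may add arbitrary multiples of a boundary divisor to $L$.

\begin{theorem}\label{allfinite}
Let $V$ be a normal quasi-projective variety such that $H^0(V,G)$ is finite dimensional for every divisor $G$, and let $B$ be a divisor on $V$. Then there are a normal projective compactification $Y$ of $V$ and a Cartier divisor $N$ on $Y$ such that
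\[
H^0(V,mB)\subseteq H^0(Y,mN)\quad\text{for all } m\geq 1.
\]
\end{theorem}

\begin{proof}
Take any projective compactification of $V$, blow up the boundary and normalize. This gives $Y$ such that $Y\setminus V$ is the support of an effective Cartier divisor $\Gamma$. Enlarging $B$, we may assume that it is the restriction of an effective Cartier divisor on $Y$, again denoted by $B$.

With $A$ as above, the finite dimensional space $H^0(V,B+A)$ lies in $H^0(Y,M)$ for some effective Cartier divisor $M$. For every $j\geq0$ we then have
\[
H^0(Y,B+j\Gamma+A)\subseteq H^0(V,B+A)\subseteq H^0(Y,M).
\]
Proposition \ref{uniform} gives $H^0(Y,m(B+j\Gamma))\subseteq H^0(Y,m(M+A))$. The union over $j$ of the spaces on the left is $H^0(V,mB)$, so we can take $N=M+A$.
\end{proof}

\section{Proof of the Theorems}

It remains to reach the situation of Theorem \ref{allfinite}. We do so by passing to the field generated by the sections.

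\begin{lemma}\label{base}
Let $U$ be a nonempty open subset of a normal projective variety $X$. Let $D$ be an effective divisor on $U$ such that $R_m:=H^0(U,mD)$ is finite dimensional for all $m\geq1$. Then there are a normal quasi-projective variety $V$ with $k(V)\subseteq k(X)$ and a divisor $B$ on $V$ such that
\begin{itemize}
\item[i)] $R_m\subseteq H^0(V,mB)$ for all $m\geq1$;
\item[ii)] $H^0(V,G)$ is finite dimensional for every divisor $G$ on $V$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $D\geq0$, the spaces $R_m$ increase and their union is a subring of $k(X)$. Let $F$ be its field of fractions, and take $X'\to Y$ as in Lemma \ref{flat}.

We say that a prime divisor $Z$ of $U$ lies over a prime divisor $P$ of $Y$ if its strict transform in $X'$ maps onto $P$. In this case $\ord_Z|_F$ is a positive integer multiple of $\ord_P$. If $Z$ lies over no prime divisor, then it dominates $Y$ and $\ord_Z$ vanishes on $F^*$.

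Each $P$ is the image of a prime divisor of $X'$, and all but finitely many prime divisors of $X'$ come from $U$. So only finitely many $P$ have no $Z$ lying over them. Let $V$ be their complement in $Y$.

To prove i), let $B$ be the divisor on $V$ with coefficients $B_P=\sum_{Z\text{ over }P}D_Z$. Let $0\neq f\in R_m$, let $P$ be a prime divisor of $V$, and choose $Z$ over $P$. From $\ord_Zf\geq-mD_Z$ and $D\geq0$ we get $\ord_Pf\geq-mD_Z\geq-mB_P$.

To prove ii), we may assume $G\geq0$. Choose $u\in F^*$ with $\ord_Pu\leq-G_P$ for every component $P$ of $G$, for instance a large negative power of a function vanishing along all of them. Write $u=v/w$ with $v,w\in R_c$ for some $c\geq1$. Let $0\neq f\in H^0(V,G)$ and let $Z$ be a prime divisor of $U$. If $Z$ lies over a component of $G$, then $\ord_Zf\geq\ord_Zu$, so $\ord_Z(wf)\geq\ord_Zv$. Otherwise $\ord_Zf\geq0$, so $\ord_Z(wf)\geq\ord_Zw$. In both cases $\ord_Z(wf)\geq-cD_Z$. Hence multiplication by $w$ embeds $H^0(V,G)$ in $R_c$.
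\end{proof}

\begin{proof}[Proof of Theorem \ref{poles}]
If all the spaces $H^0(U,mD)$ vanish, take $a=0$. Otherwise choose $r\geq1$ and $0\neq s\in H^0(U,rD)$. The divisor $D'=(rD+\dv s)|_U$ is effective, and the spaces $H^0(U,mD')=s^{-m}H^0(U,mrD)$ are finite dimensional. Lemma \ref{base} and Theorem \ref{allfinite} provide a normal projective variety $Y$ with $k(Y)\subseteq k(X)$ and a Cartier divisor $N$ on $Y$ such that
\begin{equation}\label{embedding}
H^0(U,mD')\subseteq H^0(Y,mN)\quad\text{for all } m\geq1.
\end{equation}
The dominant map $X\dashrightarrow Y$ is defined in codimension one. So $N$ pulls back to a divisor $G$ on $X$, and $H^0(Y,mN)\subseteq H^0(X,mG)$.

Let $0\neq f\in H^0(U,mD)$. Then $f^rs^{-m}\in H^0(U,mD')$, and therefore
\[
\dv f\geq-\frac mr\,(G-\dv s)\quad\text{on } X.
\]
Choose an integer $a\geq0$ with $D_P+a\geq(G_P-\ord_Ps)/r$ for every component $P$ of $E$. It depends neither on $m$ nor on $f$, and $f\in H^0(X,m(D+aE))$. The opposite inclusion is clear.
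\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Theorem \ref{poles} with the estimate \eqref{hilbert} for the divisor $D+aE$ on $X$.
\end{proof}

\section{Further remarks}

The argument also identifies the best exponent in Theorem \ref{main}. Suppose that some $H^0(U,rD)$ is nonzero, keep the notation of the proof of Theorem \ref{poles}, and let $d=\dim Y$. If $0\neq f\in H^0(U,mD)$, multiplication by $f^{r-1}s^{-m}$ embeds $H^0(U,mD)$ in $H^0(U,mD')$. So \eqref{embedding} gives $h^0(U,mD)=O(m^d)$. On the other hand, some $H^0(U,cD')$ contains $1$ and $d$ algebraically independent functions, whence $h^0(U,mcrD)\geq\binom{m+d}{d}$.

For big $D$, Di Cerbo shows in \cite[Theorem 1.2]{DiC} that the finiteness hypothesis holds exactly when $E\leq N_\sigma(D+bE)$ for some $b\geq0$, where $N_\sigma$ is the negative part of Nakayama's decomposition. The necessity of this condition can be read off from Theorem \ref{poles}. Indeed, with $b=a+1$ we have
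\[
h^0(X,m(D+bE)-mE)=h^0(X,m(D+bE))\quad\text{for all } m\geq1,
\]
and by \cite{FKL} this equality is equivalent to $E\leq N_\sigma(D+bE)$. For $D$ not big, Theorem \ref{poles} still characterizes finiteness, because its converse is trivial. It does not, however, give a criterion in terms of numerical classes.

\begin{thebibliography}{CHMS}

\bibitem[And]{And} G.~W. Anderson, \emph{An elementary approach to $L$-functions mod $p$}, J. Number Theory \textbf{80} (2000), 291--303.

\bibitem[BMS]{BMS} M. Blickle, M. Musta\c{t}\u{a} and K.~E. Smith, \emph{Discreteness and rationality of $F$-thresholds}, Michigan Math. J. \textbf{57} (2008), 43--61.

\bibitem[Car]{Car} P. Cartier, \emph{Une nouvelle op\'eration sur les formes diff\'erentielles}, C. R. Acad. Sci. Paris \textbf{244} (1957), 426--428.

\bibitem[CHMS]{CHMS} P. Cascini, C. Hacon, M. Musta\c{t}\u{a} and K. Schwede, \emph{On the numerical dimension of pseudo-effective divisors in positive characteristic}, Amer. J. Math. \textbf{136} (2014), 1609--1628.

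\bibitem[CJ]{CJ} C.-W. Chang and S.-Y. Jow, \emph{Asymptotic constructions and invariants of graded linear series}, arXiv:1903.05967.

\bibitem[DiC]{DiC} G. Di Cerbo, \emph{Asymptotic growth of global sections on open varieties}, arXiv:1909.08757.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, parts 2 and 3, Publ. Math. IH\'ES \textbf{24} (1965) and \textbf{28} (1966).

\bibitem[FKL]{FKL} M. Fulger, J. Koll\'ar and B. Lehmann, \emph{Volume and Hilbert function of $\mathbb R$-divisors}, Michigan Math. J. \textbf{65} (2016), 371--387.

\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Mum]{Mum} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Mus]{Mus} M. Musta\c{t}\u{a}, \emph{The non-nef locus in positive characteristic}, arXiv:1109.3825.

\bibitem[Nag]{Nag} M. Nagata, \emph{Lectures on the fourteenth problem of Hilbert}, Tata Institute of Fundamental Research, 1965.

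\bibitem[Nak]{Nak} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs \textbf{14}, 2004.

\bibitem[RG]{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem[Sch]{Sch} K. Schwede, \emph{A canonical linear system associated to adjoint divisors in characteristic $p>0$}, J. Reine Angew. Math. \textbf{696} (2014), 69--87.

\bibitem[Zar]{Zar} O. Zariski, \emph{Interpr\'etations alg\'ebrico-g\'eom\'etriques du quatorzi\`eme probl\`eme de Hilbert}, Bull. Sci. Math. \textbf{78} (1954), 155--168.

\end{thebibliography}

\end{document}
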